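\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{conj}[defn]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tfib}{tfib}
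\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator{\sgn}{sgn}
\setlist[enumerate]{label=(\arabic*),itemsep=0em}

\title{Milnor's isomorphism conjecture for exceptional groups in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
    We prove Milnor's conjecture on the mod $\ell$ homology of Lie groups made discrete
    for the complex groups of type $E_6$, $E_7$ and $E_8$ in all degrees up to $7$,
    and in degree $8$ if $\ell \neq 3$.
    We also prove it for type $F_4$ in degrees up to $5$, and for type $D_r$ in degrees below $5r/3$.
    It follows that the conjecture holds through degree $5$ for every simple complex group of rank at least $3$,
    and through degree $7$ for every simple complex group of rank at least $5$.
\end{abstract}
\tableofcontents
\newpage

\section{Introduction}
Let $G$ be a Lie group with finitely many components, and let $G^\delta$ be the underlying discrete group.
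In \cite{milnor}, Milnor compared the classifying spaces of $G^\delta$ and $G$.
Their rational homology groups have little in common.
With finite coefficients, he showed that the homology of $BG^\delta$ surjects onto that of $BG$,
and he proposed that there is no kernel:
\begin{conj}[Milnor] \label{conj:milnor}
    For every prime $\ell$ and every $q \ge 0$, the map
    \begin{equation*}
        H_q(BG^\delta; \F_\ell) \to H_q(BG; \F_\ell)
    \end{equation*}
    is an isomorphism.
\end{conj}
For reductive groups over $\CC$ this is a case of a conjecture of Friedlander, see \cite{friedlandermislin},
and it is often called the Friedlander--Milnor conjecture.
We only consider complex groups.

The conjecture holds for solvable groups, and in degrees $q \le 2$ \cite{milnor}.
It holds in degree three for $\mathrm{SL}_2$; we refer to \cite[Chapter 5]{knudson} for a survey.
Suslin \cite{suslin} proved it for the infinite general linear group,
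and Karoubi \cite{karoubi83,karoubi84} for the infinite orthogonal and symplectic groups.
Homological stability then gives the conjecture for a classical group of rank $r$ in a range of degrees.
In type $A_r$ one obtains the degrees $q < (5r+7)/3$ from the work of Galatius, Kupers and Randal-Williams \cite{gkrw}.
In types $B_r$ and $C_r$ one obtains $q \le 2r$ from \cite{cathelineau} and \cite{schlichting}.
In type $D_r$, integral stability is already obstructed by Milnor $K$-theory in degree $r$ \cite{cathelineau}.
Morel's approach to the general case \cite{morel} depends on a weak homotopy invariance property which is not known.

The exceptional groups do not belong to a stable family, and for them we know of no earlier result beyond degree three.
Our main theorem treats all of them except $G_2$, together with the even orthogonal groups:
\begin{thm} \label{thm:intro:main}
    Let $G$ be a connected simple complex Lie group, and $\ell$ a prime.
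    Then $H_q(BG^\delta; \F_\ell) \to H_q(BG; \F_\ell)$ is an isomorphism in each of the following cases:
    \begin{enumerate}
        \item $G$ has type $E_6$, $E_7$ or $E_8$, and $q \le 7$,
        \item $G$ has type $E_6$, $E_7$ or $E_8$, $q = 8$ and $\ell \neq 3$,
        \item $G$ has type $F_4$, and $q \le 5$,
        \item $G$ has type $D_r$ with $r \ge 4$, and $q < 5r/3$.
    \end{enumerate}
\end{thm}
\begin{proof}
    By Lemma~\ref{lem:fiber:basic}, these statements are contained in:
    \begin{enumerate}
        \item Theorem~\ref{thm:exc:E},
        \item Theorem~\ref{thm:exc:E-eight},
        \item Theorem~\ref{thm:exc:F}, and
        \item Theorem~\ref{thm:orth:D}. \qedhere
    \end{enumerate}
\end{proof}

Together with the known cases, this settles the conjecture in degrees $q \le 5$ for all simple groups of rank at least $3$,
and in degrees $q \le 7$ for all simple groups of rank at least $5$ (Corollary~\ref{cor:exc:all-types}).
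It also determines some integral homology groups up to rational vector spaces.
For example, the torsion subgroup of $H_6(E_8(\CC)^\delta; \Z)$ has order two (Corollary~\ref{cor:exc:explicit}).

\begin{rmk}
    Theorem~\ref{thm:intro:main} is a partial result on Conjecture~\ref{conj:milnor}.
    We do not prove the conjecture in all degrees for any non-solvable group.
    The first cases that our argument leaves open are discussed in Remark~\ref{rmk:exc:limits}.
\end{rmk}

The action of $G^\delta$ on the Tits building describes its low-dimensional homology in terms of the Levi subgroups of $G$.
A direct induction does not go far, because even a maximal Levi subgroup can have a factor $\mathrm{SL}_2$,
for which very little is known.
We show that the contributions of such small factors cancel.

To state this, write $N(G)$ for the fiber of $C_*(BG^\delta; \F_\ell) \to C_*(BG; \F_\ell)$,
and $\nu(G)$ for the least degree in which the conjecture fails for $G$.
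The number $\nu(G)$ only depends on $\ell$ and on the Dynkin diagram $\Delta$.
For $I \subset \Delta$, let $L_I$ be the standard Levi subgroup.
For a nonempty $J \subset \Delta$, let $\partial J$ be the set of nodes outside $J$ which are adjacent to $J$,
let $J^\perp$ be the complement of $J \cup \partial J$, and put
\begin{equation*}
    \deg(J) \coloneqq \sum_{C} \nu(C) + |\partial J| + \dim\, [L_{J^\perp}, L_{J^\perp}],
\end{equation*}
where $C$ runs over the connected components of $J$.
\begin{thm} \label{thm:intro:cube}
    Let $K \subset \Delta$ be a nonempty connected subdiagram with $K^\perp = \emptyset$.
    Then the total cofiber of the cube $(N(L_I))_{K \subset I \subset \Delta}$ has no homology in degrees less than
    \begin{equation*}
        \min \Big( 2|\Delta|, \ \min_{\emptyset \neq J \not\supset K} \deg(J) - 1 \Big).
    \end{equation*}
\end{thm}
\begin{proof}
    See Theorem~\ref{thm:cube:main}.
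\end{proof}

We use this theorem in three ways.
For $K = \Delta$ it bounds $\nu(G)$ from below in terms of groups of smaller rank.
For $D_r \subset D_{r+1}$ it shows that a counterexample of small degree would survive to the infinite orthogonal group.
For $D_4 \subset E_6$ it shows that a counterexample for $D_4$ in degree $7$ would produce one for $E_6$ in degree $8$,
and triality forces the latter to be $3$-torsion.

The term $2|\Delta|$ comes from the vanishing of the homology of the Steinberg module below the rank, which we prove along the way.
The closest earlier vanishing theorems are due to Ash, Putman and Sam \cite{aps} for classical groups,
and to Miller, Patzt and Putman \cite{mpp} for reductive groups.
As in \cite{aps}, we use Reeder's description \cite{reeder} of the restriction of the Steinberg module to a parabolic subgroup.
The idea of working with two copies of the building, or of the Steinberg module, is taken from \cite{gkrw} and \cite{mpp}.

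\subsection*{Outline}
Section~\ref{section:fiber} introduces the invariant $\nu$ and lists the results on classical groups that we use.
In Section~\ref{section:steinberg} we treat the Steinberg module.
In Section~\ref{section:cube} we filter the cube of Levi subgroups according to which simple factors are made discrete,
and prove Theorem~\ref{thm:intro:cube}.
We apply it to type $D$ in Section~\ref{section:orth}, and to the exceptional types in Section~\ref{section:exc}.
Appendix~\ref{appendix} contains some standard facts about cubical diagrams.

\subsection*{Notation}
We fix a prime $\ell$ and write $\F \coloneqq \F_\ell$.
Unless stated otherwise, chains and homology have coefficients in $\F$.
We regard chain complexes as objects of the derived $\infty$-category,
and call a complex \emph{$n$-connective} if its homology vanishes in degrees less than $n$.
Total fibers and total cofibers of cubes are denoted by $\tfib$ and $\tcof$, and homotopy orbits by $(-)_{hG}$.

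\subsection*{Conventions}
A \emph{reductive group} is a connected complex reductive group with its analytic topology,
and its \emph{rank} is its semisimple rank.
We choose a maximal torus $T$ and a Borel subgroup $B \supset T$,
and identify the set $\Delta$ of simple roots with the Dynkin diagram.
For $I \subset \Delta$, the standard parabolic subgroup of type $I$ is $P_I$, and its standard Levi subgroup is $L_I$.
Thus $P_\emptyset = B$, $L_\emptyset = T$ and $L_\Delta = G$.
We write $G_I \coloneqq [L_I, L_I]$, and $G_I^{\ad}$ for the adjoint group of $L_I$.
Dimensions are complex dimensions, so that $\dim G_I \ge 3|I|$.

\section{The Fiber of the Comparison Map} \label{section:fiber}

\subsection{Definition and Basic Properties}
We use the following model for the homotopy fiber of $BG^\delta \to BG$.

\begin{defn}
    For a connected Lie group $G$, let $\Bb G \coloneqq \Sing(G)/G^\delta$ be the quotient of the singular simplicial group of $G$
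    by the subgroup of constant simplices. Define
    \begin{align*}
        N(G) &\coloneqq \fib \big( C_*(BG^\delta) \to C_*(BG) \big), \\
        \nu(G) &\coloneqq \inf \{ q \mid \widetilde H_q(\Bb G) \neq 0 \} \in \mathbb N \cup \{\infty\},
    \end{align*}
    and write $N_q(G) \coloneqq H_q(N(G))$.
\end{defn}

The simplicial group $\Sing(G)$ acts on $\Bb G$ from the left, and the Borel construction is naturally equivalent to $BG^\delta$.
Hence
\begin{equation} \label{eq:fiber:orbits}
    N(G) \cong \widetilde C_*(\Bb G)_{hG}.
\end{equation}
The simplices of $\Bb G$ correspond to the singular simplices of $G$ whose first vertex is the identity.
Therefore $\Bb$ preserves products, and sends covering homomorphisms to isomorphisms.
An inner automorphism acts on $\Bb G$ as a left translation, and thus trivially on homology.

\begin{lem} \label{lem:fiber:basic}
    Let $G$ be a reductive group.
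    \begin{enumerate}
        \item If $G$ is a torus, then $\Bb G$ is $\F$-acyclic.
              In general, $\Bb G \to \Bb G^{\ad}$ is a homology isomorphism,
              and $\nu(G)$ is the minimum of $\nu$ over the simple factors of $G$.
        \item The group $N_q(G)$ is the kernel of the surjection $H_q(BG^\delta) \to H_q(BG)$.
        \item For $q \le \nu(G)$ there is a natural isomorphism $N_q(G) \cong \widetilde H_q(\Bb G)$.
    \end{enumerate}
    In particular, $\nu(G)$ is the least degree in which Conjecture~\ref{conj:milnor} fails for $G$ and $\ell$.
\end{lem}
\begin{proof}
    A torus is covered by $\CC^n$, and $\Bb \CC^n$ is the classifying space of a rational vector space, which is $\F$-acyclic.
    A reductive group covers the product of its abelianization and its adjoint group, so (1) follows from the K\"unneth formula.
    The surjectivity in (2) is \cite[Theorem 1]{milnor}, and the rest of (2) follows from the long exact sequence.
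    Part (3) follows from \eqref{eq:fiber:orbits}, because $G$ is connected.
\end{proof}

We will therefore also write $\nu(\Delta)$ for $\nu(G)$.

\subsection{Known Results for Classical Groups}
The following theorem collects the cases of the conjecture and the stability results that we take from the literature.

\begin{thm} \label{thm:fiber:known}
    All groups in this statement are groups of complex points.
    \begin{enumerate}
        \item Conjecture~\ref{conj:milnor} holds for the infinite groups $\GL$, $\Or$ and $\Sp$.
        \item $H_q(B\GL_n^\delta, B\GL_{n-1}^\delta) = 0$ for $q < 5n/3$.
        \item $H_q(B\Or_n^\delta, B\Or_{n-1}^\delta) = 0$ for $q < n$.
        \item $H_q(B\Sp_{2n}^\delta, B\Sp_{2n-2}^\delta) = 0$ for $q < 2n$.
    \end{enumerate}
\end{thm}
\begin{proof}
    For (1), see \cite{suslin} and \cite{karoubi83,karoubi84}.
    Part (2) is \cite[Theorem F (iii)]{gkrw}.
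    Part (3) is proven in \cite{cathelineau}, following the work of Sah \cite{sah} on compact groups.
    Part (4) is \cite[Theorem 1.1]{schlichting}.
\end{proof}

\begin{cor} \label{cor:fiber:ABC}
    We have
    \begin{equation*}
        \nu(A_r) \ge \frac{5r+7}{3}, \qquad \nu(B_r) \ge 2r+1, \qquad \nu(C_r) \ge 2r+1.
    \end{equation*}
    Moreover, $\operatorname{colim}_n N_q(\SO_n) = 0$ for every $q$.
\end{cor}
\begin{proof}
    By Theorem~\ref{thm:fiber:known} (1), an element of $N_q(\GL_{r+1}) \subset H_q(B\GL_{r+1}^\delta)$ maps to zero in $H_q(B\GL^\delta)$.
    By (2), stabilization is injective if $q + 1 < 5(r+2)/3$. This gives the first inequality.
    The same argument gives the remaining claims, where we use that $\SO_n$ is a retract of $\Or_n$ for odd $n$.
\end{proof}

For later use we note the resulting bounds
\begin{equation} \label{eq:fiber:A-values}
    \nu(A_1) \ge 4, \quad \nu(A_2) \ge 6, \quad \nu(A_3) \ge 8, \quad \nu(A_4) \ge 9, \quad \nu(A_s) \ge 11 \ \text{ for } s \ge 5.
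\end{equation}

\section{Homology of the Steinberg Module} \label{section:steinberg}
Let $G$ be a reductive group of rank $r$ with Weyl group $W$.
In this section, group homology always refers to the underlying discrete groups.

\subsection{Restriction to Parabolic Subgroups}
We allow $G$ itself as a parabolic subgroup, and write $U_P$ for the unipotent radical of a parabolic subgroup $P$.
The group $U_P$ is an iterated extension of rational vector spaces, and so it is $\F$-acyclic.
The rank of $P$ is the rank of $P/U_P$.

\begin{defn}
    For a parabolic subgroup $P$, let $\St_P$ be the space of finitely supported $\F$-valued functions $f$
    on the set of Borel subgroups contained in $P$, such that $\sum_{B' \subset Q} f(B') = 0$
    for every parabolic subgroup $Q \subset P$ of rank one.
    This is the Steinberg module of $P/U_P$. Write $\St \coloneqq \St_G$.
    For $Q \subset P$, restriction of functions defines a $Q$-equivariant map $\rho_Q \colon \St_P \to \St_Q$.
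\end{defn}

We identify $gB \in G/B$ with the Borel subgroup $gBg^{-1}$.
The Solomon--Tits theorem (\cite{solomon}, see also \cite[Chapter 4]{abramenkobrown}) says the following:
\begin{enumerate}[label=(ST\arabic*),leftmargin=3.5em]
    \item The total fiber of the cube $I \mapsto \F[G/P_I]$ is $\St$, concentrated in degree $0$.
    \item Let $a_G \coloneqq \sum_{w \in W} \sgn(w) [wB]$. The elements $u a_G$ with $u \in U_B$ form a basis of $\St$.
\end{enumerate}
For $P \supset B$ we have the analogous element $a_P \in \St_P$, and $\rho_P(a_G) = a_P$.

\begin{lem} \label{lem:steinberg:reeder}
    For every parabolic subgroup $P$, the map
    \begin{equation*}
        \operatorname{id} \otimes \rho_P \colon \St_P \otimes \St \to \St_P \otimes \St_P
    \end{equation*}
    induces an isomorphism on $H_*(P; -)$.
\end{lem}
\begin{proof}
    We may assume $P \supset B$.
    By (ST2) for $G$ and for $P/U_P$, the module $\St$ is free over $\F[U_P]$,
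    and $\rho_P$ identifies its coinvariants with $\St_P$ (compare \cite{reeder}).
    The group $U_P$ is acyclic and acts trivially on $\St_P$.
    So the map is already an isomorphism on $H_*(U_P; -)$, and the Hochschild--Serre spectral sequence finishes the proof.
\end{proof}

\begin{lem} \label{lem:steinberg:section}
    For every parabolic subgroup $P$ there is a linear section $\iota \colon \St_P \to \St$ of $\rho_P$ with the following property:
    If $Q$ is a parabolic subgroup containing $U_P$, then $Q \cap P$ is parabolic,
    and $\rho_Q \circ \iota$ factors linearly through $\rho_{Q \cap P}$.
\end{lem}
\begin{proof}
    For every parabolic subgroup $Q$, the group $(Q \cap P) U_P$ is parabolic \cite[Proposition 4.4]{boreltits}.
    It is equal to $Q \cap P$ if $Q \supset U_P$.

    We may assume $P = P_I$. Write $L \coloneqq L_I$ and $B_L \coloneqq B \cap L$,
    and let $W^L$ be the set of $w \in W$ with $B_L \subset wBw^{-1}$.
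    Every element of $W$ is uniquely a product $vw$ with $v$ in the Weyl group of $L$ and $w \in W^L$.
    The formula
    \begin{equation*}
        \iota [gB] \coloneqq \sum_{w \in W^L} \sgn(w) [gwB], \qquad g \in L,
    \end{equation*}
    defines an $L$-equivariant map $\F[P/B] = \F[L/B_L] \to \F[G/B]$ which sends $a_P$ to $a_G$.
    By (ST2) for $L$, it restricts to a section $\St_P \to \St$ of $\rho_P$.

    If $B'$ is the Borel subgroup corresponding to $gwB$, then $(B' \cap P)U_P = gBg^{-1}$.
    Hence, for an arbitrary Borel subgroup $B'$, the value $(\iota f)(B')$ is a multiple of $f((B' \cap P) U_P)$.
    If $B'$ and $U_P$ are contained in $Q$, then $(B' \cap P)U_P \subset Q \cap P$.
    Thus $\rho_{Q \cap P}(f) = 0$ implies $\rho_Q(\iota f) = 0$, which gives the factorization.
\end{proof}

\subsection{The Vanishing Theorem}

\begin{lem} \label{lem:steinberg:lift}
    Let $P$ be a parabolic subgroup, and let $x \in \St_P \otimes \St_P$ satisfy $\rho_Q^{\otimes 2}(x) = 0$
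    for all parabolic subgroups $Q \subsetneq P$.
    Then there is $y \in \St \otimes \St$ with $\rho_P^{\otimes 2}(y) = x$,
    and with $\rho_Q^{\otimes 2}(y) = 0$ for all parabolic subgroups $Q \not\supset P$.
\end{lem}
\begin{proof}
    Write $x = \sum_i f_i \otimes g_i$, and let $\iota$ be as in Lemma~\ref{lem:steinberg:section}. We put
    \begin{equation*}
        y \coloneqq \sum_i \iota f_i \otimes u \, \iota g_i
    \end{equation*}
    for an element $u \in U_P$ that will be chosen below.
    As $u$ acts trivially on $\St_P$, we have $\rho_P^{\otimes 2}(y) = x$.

    Suppose that $Q \supset U_P$ and $Q \not\supset P$.
    Then $\rho_Q$ commutes with $u$, so $\rho_Q^{\otimes 2}(y)$ is the image of $\rho_{Q \cap P}^{\otimes 2}(x) = 0$ under a linear map.

    It remains to treat the subgroups $Q \not\supset U_P$.
    Let $\mathcal S$ be the finite set of parabolic subgroups that contain a Borel subgroup from the support of some $\iota f_i$ or $\iota g_i$.
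    If $\rho_Q^{\otimes 2}(y) \neq 0$, then both $Q$ and $u^{-1} Q u$ lie in $\mathcal S$.
    Parabolic subgroups are their own normalizers.
    So for $Q, Q' \in \mathcal S$ with $Q \not\supset U_P$, the set of $u \in U_P$ with $u^{-1}Qu = Q'$
    is empty or a coset of the proper closed subgroup $U_P \cap Q$.
    Since $U_P$ is an irreducible variety, we can choose $u$ outside these finitely many cosets.
\end{proof}

\begin{prop} \label{prop:steinberg:vanishing}
    We have $H_q(G; \St) = 0$ for $q < r$.
\end{prop}
\begin{proof}
    For $I \subset \Delta$, define $G$-modules
    \begin{equation*}
        M(I) \coloneqq \bigoplus_{P} \St_P \qquad \text{and} \qquad V(I) \coloneqq \bigoplus_{P} \St_P \otimes \St_P,
    \end{equation*}
    where $P$ runs over the conjugates of $P_I$.
    The maps $\rho$ and $\rho^{\otimes 2}$ make $M$ and $V$ into contravariant cubes.
    By (ST1) for the Levi subgroups, $M(I)$ is the total fiber of the cube $(\F[G/P_{I'}])_{I' \subset I}$.
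    This identification respects the structure maps, since both kinds are inclusions of submodules of $\F[G/B]$.
    Lemma~\ref{lem:cubes:basic} (1) and (3) now give $\tfib M \cong \Sigma^{-r} \F$.
    The maps $\operatorname{id} \otimes \rho_P$ form a morphism of cubes $M \otimes \St \to V$.
    By Shapiro's lemma and Lemma~\ref{lem:steinberg:reeder}, it induces an isomorphism on $H_*(G; -)$ at every vertex.
    Therefore
    \begin{equation*}
        \Sigma^{-r} C_*(G; \St) \cong C_*(G; \tfib V),
    \end{equation*}
    and it suffices to show that $\tfib V$ is concentrated in degree $0$.

    By Lemma~\ref{lem:cubes:surjective}, it is enough to prove that $V(I) \to \lim_{I' \subsetneq I} V(I')$ is surjective for every $I$.
    This map is a direct sum over the conjugates $P$ of $P_I$. Replacing $G$ by $P/U_P$, we may assume $I = \Delta$.
    An element of the limit is a family of elements $x_P \in \St_P \otimes \St_P$,
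    indexed by the proper parabolic subgroups, which are compatible under restriction and almost all zero.
    If the family is nonzero, choose $P$ of least rank with $x_P \neq 0$, and apply Lemma~\ref{lem:steinberg:lift} to $x_P$.
    Subtracting the image of the resulting element $y$ makes $x_P$ zero, and changes no other entry of rank at most that of $P$.
    After finitely many such steps the family is zero.
\end{proof}

\begin{cor} \label{cor:steinberg:cube}
    The complex $\tcof_{I \subset \Delta} C_*(BL_I^\delta)$ is $2r$-connective.
\end{cor}
\begin{proof}
    Unipotent radicals are acyclic, so $C_*(BL_I^\delta) \cong C_*(G; \F[G/P_I])$, naturally in $I$.
    By (ST1), the total cofiber is $\Sigma^r C_*(G; \St)$.
\end{proof}

\section{The Cube of Levi Subgroups} \label{section:cube}
Let $G$ be a reductive group of rank $r \ge 1$.

\subsection{The Total Cofiber}

\begin{lem} \label{lem:cube:topological}
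    The complex $\tcof_{I \subset \Delta} C_*(G/L_I)$ is $\dim(G_\Delta)$-connective.
\end{lem}
\begin{proof}
    The maps $G/L_I \to G/P_I$ are homotopy equivalences.
    For $w \in W$, let $A(w) \subset \Delta$ be the set of simple roots that $w$ sends to positive roots.
    The Schubert class of $w$ in $H_*(G/B)$ has zero image in $H_*(G/P_I)$ unless $I \subset A(w)$,
    and the images of the classes with $I \subset A(w)$ form a basis.
    So the total complex of the cube $I \mapsto H_*(G/P_I)$ is a direct sum over $w \in W$,
    and the summand of $w$ is acyclic unless $A(w) = \emptyset$.
    This only happens for the longest element. Its class has total degree $r$ plus the number of roots, which is $\dim G_\Delta$.
    The claim follows from the spectral sequence of the cube.
\end{proof}

\begin{prop} \label{prop:cube:total}
    The complex $Z \coloneqq \tcof_{I \subset \Delta} N(L_I)$ is $2r$-connective.
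\end{prop}
\begin{proof}
    It is the fiber of the map $\tcof C_*(BL_I^\delta) \to \tcof C_*(BL_I)$.
    The source is $2r$-connective by Corollary~\ref{cor:steinberg:cube}.
    Since $BL_I \simeq (G/L_I)_{hG}$, the target is $3r$-connective by Lemma~\ref{lem:cube:topological}.
\end{proof}

\subsection{A Filtration by Subdiagrams}
Recall from the introduction the sets $\partial J$ and $J^\perp$ and the number $\deg(J)$.
A subset $J$ is a union of components of $I$ if and only if $J \subset I \subset J \cup J^\perp$.
We will mostly use $\deg(J)$ through the inequality
\begin{equation} \label{eq:cube:deg}
    \deg(J) \ge \sum_C \nu(C) + |\partial J| + 3 |J^\perp|.
\end{equation}

\begin{defn}
    For a nonempty subset $J \subset \Delta$ with components $C_1, \dots, C_k$, let
    \begin{equation*}
        F_J \coloneqq \bigotimes_{i=1}^k \widetilde C_*(\Bb G_{C_i}^{\ad}).
    \end{equation*}
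    The group $L_{J \cup J^\perp}$ acts on $F_J$ through its projections to the groups $G_{C_i}^{\ad}$.
\end{defn}

\begin{prop} \label{prop:cube:filtration}
    The cube $I \mapsto N(L_I)$ has a finite filtration with graded pieces $\bigoplus_{|J| = j} N^J$ for $1 \le j \le r$,
    where the cube $N^J$ satisfies
    \begin{equation*}
        N^J(I) \cong
        \begin{cases}
            (F_J)_{hL_I} & \text{if } J \subset I \subset J \cup J^\perp, \\
            0 & \text{otherwise,}
        \end{cases}
    \end{equation*}
    naturally in $I$.
    The filtration and these equivalences are compatible with automorphisms of $G$ that preserve $T$ and $B$.
\end{prop}
\begin{proof}
    For $I, S \subset \Delta$, let $G_{I,S}$ be the normal subgroup of $L_I$ generated by the groups $G_C$,
    where $C$ runs over the components of $I$ that meet $S$.
    For $I \subset I'$ and $S \subset S'$ we have $G_{I,S} \subset G_{I',S'}$.
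    Hence the Borel construction gives a functor of the pair $(I,S)$,
    \begin{equation*}
        X(I,S) \coloneqq C_*\big(\Bb (L_I/G_{I,S})\big)_{hL_I}.
    \end{equation*}
    Informally, $X(I,S)$ restores the topology on those simple factors of $L_I^\delta$ which meet $S$.
    We have $X(I, \emptyset) \cong C_*(BL_I^\delta)$.
    As $L_I/G_{I,\Delta}$ is a torus, Lemma~\ref{lem:fiber:basic} gives $X(I, \Delta) \cong C_*(BL_I)$.
    Thus $N(L_I)$ is the fiber of $X(I,\emptyset) \to X(I,\Delta)$.
    Applying Lemma~\ref{lem:cubes:basic} (4) in the variable $S$, we obtain a filtration with
    \begin{equation*}
        N^J(I) = \tfib_{\Delta \setminus J \subset S \subset \Delta} X(I,S).
    \end{equation*}

    Suppose that $J$ is not a union of components of $I$.
    Then some $\alpha \in J$ lies outside $I$, or in a component of $I$ that meets $\Delta \setminus J$.
    In both cases $G_{I,S} = G_{I, S \cup \{\alpha\}}$ for all $S \supset \Delta \setminus J$, and so $N^J(I) = 0$.

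    Suppose now that $J \subset I \subset J \cup J^\perp$, and let $C_1, \dots, C_k$ be the components of $J$.
    For $S \supset \Delta \setminus J$, the adjoint group of $L_I/G_{I,S}$ is the product of the $G_{C_i}^{\ad}$ with $C_i \cap S = \emptyset$.
    By Lemma~\ref{lem:fiber:basic}, the projection induces an equivalence
    \begin{equation*}
        X(I,S) \cong \Big( \bigotimes_{C_i \cap S = \emptyset} C_*(\Bb G_{C_i}^{\ad}) \Big)_{hL_I},
    \end{equation*}
    natural in such $I$ and $S$.
    As a cube in $S \cap J$, the term in parentheses is an external tensor product of $k$ cubes.
    The $i$-th of them is indexed by the subsets of $C_i$. It has $C_*(\Bb G_{C_i}^{\ad})$ at the initial vertex,
    and is constant with value $\F$ on the other vertices.
    Its total fiber is $\widetilde C_*(\Bb G_{C_i}^{\ad})$. Hence $N^J(I) \cong (F_J)_{hL_I}$.

    The construction involves no choices other than $T$ and $B$, which gives the last statement.
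\end{proof}

\begin{lem} \label{lem:cube:pieces}
    The complex $Z^J \coloneqq \tcof N^J$ is $\deg(J)$-connective.
\end{lem}
\begin{proof}
    Write $L \coloneqq L_{J \cup J^\perp}$.
    For $I' \subset J^\perp$ we have $(F_J)_{hL_{J \cup I'}} \cong (F_J \otimes C_*(L/L_{J \cup I'}))_{hL}$.
    Therefore Lemma~\ref{lem:cubes:basic} (2) gives
    \begin{equation} \label{eq:cube:piece}
        Z^J \cong \Sigma^{\partial J} \Big( F_J \otimes \tcof_{I' \subset J^\perp} C_*(L/L_{J \cup I'}) \Big)_{hL},
    \end{equation}
    with one suspension coordinate for every element of $\partial J$.
    The space $L/L_{J \cup I'}$ is the quotient of $G_{J^\perp}^{\ad}$ by its standard Levi subgroup of type $I'$.
    So the total cofiber in \eqref{eq:cube:piece} is $\dim(G_{J^\perp})$-connective by Lemma~\ref{lem:cube:topological}
    (it is $\F$ if $J^\perp$ is empty).
    The complex $F_J$ is $\sum_C \nu(C)$-connective, and homotopy orbits preserve connectivity.
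\end{proof}

\subsection{The Connectivity Theorem}

\begin{thm} \label{thm:cube:main}
    Let $K \subset \Delta$ be nonempty and connected with $K^\perp = \emptyset$, and write
    \begin{equation*}
        Y_K \coloneqq \tcof_{K \subset I \subset \Delta} N(L_I).
    \end{equation*}
    There is a cofiber sequence $Y_K \to Z \to R_K$, in which $R_K$ has a finite filtration
    whose associated graded object is the sum of the $Z^J$ with $\emptyset \neq J \not\supset K$.
    These data are compatible with automorphisms of $G$ that preserve $T$, $B$ and $K$.

    In particular, if $m \le 2r$ and $\deg(J) \ge m+1$ for all nonempty $J \not\supset K$, then $Y_K$ is $m$-connective.
\end{thm}
\begin{proof}
    The subsets containing $K$ form an upward closed family.
    So every cube $E$ sits in a natural cofiber sequence $E' \to E \to E''$,
    where $E'$ agrees with $E$ on the sets $I \supset K$ and is zero elsewhere,
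    and $E''$ agrees with $E$ on the remaining sets and is zero on the sets $I \supset K$.
    Apply this to $E(I) = N(L_I)$ and take total cofibers.
    Lemma~\ref{lem:cubes:basic} (2) identifies $\tcof E'$ with $Y_K$. We put $R_K \coloneqq \tcof E''$.

    The functor $E \mapsto E''$ is exact, so we may apply it to the filtration of Proposition~\ref{prop:cube:filtration}.
    If $J \supset K$, then $N^J$ is supported on the sets $I \supset K$, and $(N^J)'' = 0$.
    By the assumptions on $K$, every $I \supset K$ is connected. So for such $I$ we have $N^J(I) = 0$ unless $J = I$.
    It follows that $(N^J)'' = N^J$ if $J \not\supset K$. This gives the filtration of $R_K$.
    The last statement follows from Proposition~\ref{prop:cube:total} and Lemma~\ref{lem:cube:pieces}.
\end{proof}

\begin{cor} \label{cor:cube:upward}
    If $\Delta$ is connected, then
    \begin{equation*}
        \nu(\Delta) \ge \min \Big( 2r, \ \min_{\emptyset \neq J \subsetneq \Delta} \deg(J) - 1 \Big).
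    \end{equation*}
\end{cor}
\begin{proof}
    Take $K = \Delta$, so that $Y_K = N(G)$.
\end{proof}

\section{Even Orthogonal Groups} \label{section:orth}
We label the diagram $D_n$ so that $\alpha_1, \dots, \alpha_{n-2}$ form a chain, and $\alpha_{n-1}$ and $\alpha_n$ are attached to $\alpha_{n-2}$.
Diagrams of type $D$ or $E$ are trees with three leaves.
Hence a connected subdiagram of such a diagram has at most three neighbors.

\subsection{A Range for Type \texorpdfstring{$D$}{D}}

\begin{thm} \label{thm:orth:D}
    For all $r \ge 4$ we have $\nu(D_r) \ge 5r/3$.
\end{thm}
\begin{proof}
    We show by induction on $q$ that $N_q(\SO_{2r}) = 0$ for all $r \ge 4$ with $q < 5r/3$.
    By the induction hypothesis and Lemma~\ref{lem:fiber:basic}, we have $\nu(D_s) \ge \min(q, 5s/3)$ for all $s \ge 4$.

    Let $r \ge 4$ satisfy $q < 5r/3$. Put $n \coloneqq r+1$, $G \coloneqq \SO_{2n}$ and $K \coloneqq \Delta \setminus \{\alpha_1\}$.
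    Then $L_K = \GL_1 \times \SO_{2r}$, and $Y_K$ is the cofiber of $N(L_K) \to N(G)$.
    We claim that
    \begin{equation} \label{eq:orth:claim}
        \deg(J) \ge q + 3 \qquad \text{for all nonempty } J \not\supset K.
    \end{equation}
    All components of $J$ have type $A$, except possibly for one component of type $D_s$ with $4 \le s \le n-2$.
    If such a component exists, it has exactly one neighbor, and $\alpha_1$ is not adjacent to it.
    In that case, either $J$ has a further component, which has at most two neighbors, or $\alpha_1 \in J^\perp$.

    Suppose first that $J$ has a component of type $D_s$ with $\nu(D_s) \ge q$.
    By what we just said, \eqref{eq:fiber:A-values} and \eqref{eq:cube:deg} give $\deg(J) \ge q + 1 + 3$.

    Otherwise, every component $C$ of $J$ satisfies $3\nu(C) \ge 5|C| + e(C)$,
    where $e(C) = 7$ in type $A$ (Corollary~\ref{cor:fiber:ABC}) and $e(C) = 0$ in type $D$.
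    Using $n = |J| + |\partial J| + |J^\perp|$ and $|\partial J| \le \sum_C |\partial C|$, we get from \eqref{eq:cube:deg} that
    \begin{equation*}
        3\deg(J) - 5n \ge \sum_C \big( e(C) - 2|\partial C| \big) + 4|J^\perp|.
    \end{equation*}
    A component of type $A$ contributes at least $1$ to the sum.
    A component of type $D$ contributes $-2$, but then another component contributes at least $3$, or $4|J^\perp| \ge 4$.
    So the right-hand side is at least $1$, and $\deg(J) \ge 5r/3 + 2 > q + 2$. This proves \eqref{eq:orth:claim}.

    Since $q + 2 \le 2n$, Theorem~\ref{thm:cube:main} shows that $H_{q+1}(Y_K) = 0$.
    Thus $N_q(L_K) \to N_q(G)$ is injective.
    The group $\SO_{2r}$ is a retract of $L_K$, so the stabilization map $N_q(\SO_{2r}) \to N_q(\SO_{2r+2})$ is injective as well.
    This holds for every $r \ge 4$ with $q < 5r/3$, and the colimit of these maps is zero by Corollary~\ref{cor:fiber:ABC}.
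    Hence $N_q(\SO_{2r}) = 0$.
\end{proof}

In particular, we have
\begin{equation} \label{eq:orth:D-values}
    \nu(D_4) \ge 7, \quad \nu(D_5) \ge 9, \quad \nu(D_s) \ge 10 \ \text{ for } s \ge 6.
\end{equation}

\subsection{The Action of Outer Automorphisms}
Let $H$ be the adjoint group of type $D_4$.
Its outer automorphism group, the symmetric group $S_3$, acts on the homology of $\Bb H$.

\begin{prop} \label{prop:orth:sign}
    Every transposition in $S_3$ acts on $H_7(\Bb H)$ as multiplication by $-1$.
\end{prop}
\begin{proof}
    Let $G \coloneqq \SO_{10}$, $K \coloneqq \Delta \setminus \{\alpha_1\}$ and $J_0 \coloneqq \{\alpha_2, \alpha_3\}$.
    We first check that $\deg(J) \ge 10$ for all nonempty $J \not\supset K$ other than $J_0$.
    All components of $J$ have type $A$, and we use \eqref{eq:fiber:A-values} and \eqref{eq:cube:deg}.
    If $J$ has type $A_1 \times A_1$, then $\deg(J) \ge 8 + 3$, and for any other disconnected $J$ we have $\deg(J) \ge 10 + 1$.
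    If $J$ has type $A_1$, $A_3$ or $A_4$, then $\deg(J)$ is at least $4 + 3 + 3$, $8 + 2$ or $9 + 1$, respectively.
    If $J \neq J_0$ has type $A_2$, then $J^\perp \neq \emptyset$ and $\deg(J) \ge 6 + 2 + 3$.

    Let $\tau$ be the automorphism of $G$ that preserves a pinning and interchanges $\alpha_4$ and $\alpha_5$.
    The complex $Z$ is $10$-connective, so $H_8(Y_K) \cong H_9(R_K)$.
    By Theorem~\ref{thm:cube:main} and the above estimates, this group is a $\tau$-equivariant subquotient of $H_9(Z^{J_0})$.
    We have $J_0^\perp = \emptyset$ and $\partial J_0 = \{\alpha_1, \alpha_4, \alpha_5\}$, and $F_{J_0}$ is $6$-connective.
    Hence \eqref{eq:cube:piece} gives
    \begin{equation*}
        H_9(Z^{J_0}) \cong H_3(\Sigma^{\partial J_0} \F) \otimes H_6(\Bb G_{J_0}^{\ad}).
    \end{equation*}
    The automorphism $\tau$ interchanges two of the suspension coordinates, and is the identity on $G_{J_0}$.
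    Therefore it acts as $-1$ on $H_9(Z^{J_0})$, and thus on $H_8(Y_K)$.

    By \eqref{eq:orth:D-values} we have $N_7(G) = 0$, so the boundary map $H_8(Y_K) \to N_7(L_K)$ is surjective.
    Moreover $N_7(L_K) \cong H_7(\Bb H)$ by Lemma~\ref{lem:fiber:basic}, because $\nu(D_4) \ge 7$.
    The automorphism of $H$ induced by $\tau$ represents a transposition.
    All transpositions are conjugate, so they all act as $-1$.
\end{proof}

\section{Exceptional Groups} \label{section:exc}

\subsection{Bounds at All Primes}

\begin{thm} \label{thm:exc:F}
    We have $\nu(F_4) \ge 6$.
\end{thm}
\begin{proof}
    By Corollary~\ref{cor:cube:upward}, it suffices to show that $\deg(J) \ge 7$ for all nonempty $J \subsetneq \Delta$.
    We use Corollary~\ref{cor:fiber:ABC} and the bound $\deg(J) \ge \sum_C \nu(C) + 4 - |J|$.
    A disconnected $J$ has $\deg(J) \ge 8$.
    If $J$ has type $A_1$, $A_2$, $B_2$, $B_3$ or $C_3$, then $\deg(J)$ is at least $7$, $8$, $7$, $8$ or $8$, respectively.
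\end{proof}

\begin{lem} \label{lem:exc:degrees}
    Let $\Delta$ have type $E_n$, and let $J \subsetneq \Delta$ be nonempty. Then $\deg(J) \ge 11$, except possibly in the following cases:
    \begin{enumerate}
        \item $n = 6$ and $J$ has type $D_4$, where $\deg(J) = \nu(D_4) + 2$,
        \item $n = 6$ and $J$ has type $D_5$, where $\deg(J) = \nu(D_5) + 1$,
        \item $J$ has type $E_m$ with $m < n$, where $\deg(J) \ge \nu(E_m) + 1$,
        \item $n = 8$ and $J$ has type $E_6 \times A_1$, where $\deg(J) \ge \nu(E_6) + 1$.
    \end{enumerate}
\end{lem}
\begin{proof}
    The values in the four cases are clear from the definition.
    In all other cases the components of $J$ have type $A$ or $D$,
    and we use \eqref{eq:fiber:A-values}, \eqref{eq:cube:deg} and \eqref{eq:orth:D-values}.
    If $J$ has type $A_1 \times A_1$, then $\deg(J) \ge 8 + 4$. For any other disconnected $J$ we have $\deg(J) \ge 10 + 1$.

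    If $J$ is connected, then $|\partial J| \le 3$ and $|\partial J| + |J^\perp| = n - |J|$.
    This gives the following lower bounds, where $n \ge 7$ in the columns of type $D$:
    \begin{center}
        \begin{tabular}{c|cccccccc}
            $J$ & $A_1$ & $A_2$ & $A_3$ & $A_4$ & $A_{\ge 5}$ & $D_4$ & $D_5$ & $D_{\ge 6}$ \\ \hline
            $\nu(J)$ & $4$ & $6$ & $8$ & $9$ & $11$ & $7$ & $9$ & $10$ \\
            $|\partial J| + 3|J^\perp|$ & $9$ & $6$ & $3$ & $2$ & $1$ & $5$ & $2$ & $1$
        \end{tabular}
    \end{center}
    For $D_4$ we used that this subdiagram has only two neighbors. Every column sums to at least $11$.
\end{proof}

\begin{thm} \label{thm:exc:E}
    For $n = 6, 7, 8$ we have $\nu(E_n) \ge \min(\nu(D_4) + 1, 9) \ge 8$.
\end{thm}
\begin{proof}
    Corollary~\ref{cor:cube:upward} and Lemma~\ref{lem:exc:degrees} give
    \begin{align*}
        \nu(E_6) &\ge \min\big(10, \ \nu(D_4) + 1, \ \nu(D_5)\big), \\
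        \nu(E_7) &\ge \min\big(10, \ \nu(E_6)\big), \\
        \nu(E_8) &\ge \min\big(10, \ \nu(E_6), \ \nu(E_7)\big).
    \end{align*}
    Now use \eqref{eq:orth:D-values}.
\end{proof}

\subsection{Triality and Degree Eight}
Let $G$ be a simple group of type $E_6$, let $K \subset \Delta$ be the subdiagram of type $D_4$, and write $M \coloneqq L_K$.
Let $M_1$ and $M_2$ be the two standard Levi subgroups of type $D_5$.

\begin{lem} \label{lem:exc:three-levis}
    There are a third Levi subgroup $M_3 \supset M$ and an element $g \in G$ normalizing $M$,
    such that $g M_i g^{-1} = M_{i+1}$ for all $i \in \Z/3$, and such that $g$ acts trivially on $N_7(M)$.
\end{lem}
\begin{proof}
    Let $\beta_1$ and $\beta_2$ be the restrictions of the two simple roots outside $K$ to the connected center of $M$.
    Both of these simple roots have coefficient one in the highest root.
    So the nonzero weights of this torus on the Lie algebra of $G$ are $\pm \beta_1$, $\pm \beta_2$ and $\pm \beta_3$,
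    where $\beta_3 \coloneqq \beta_1 + \beta_2$.
    For $i = 1, 2$ the group $M_i$ is the centralizer of the identity component of $\ker(\beta_i)$, and we define $M_3$ in the same way.

    Up to isogeny and a central torus, the pair $M \subset M_i$ for $i = 1,2$ is the pair $\SO_2 \times \SO_8 \subset \SO_{10}$.
    The non-identity component of $\mathrm{S}(\Or_2 \times \Or_8)$ provides an element $n_i \in M_i$ normalizing $M$.
    It induces a transposition in the outer automorphism group of $M^{\ad}$,
    and acts on the characters of the connected center as a reflection sending $\beta_i$ to $-\beta_i$.
    This reflection preserves the set of weights, and so it interchanges the two pairs $\pm\beta_j$ with $j \neq i$.
    Hence $n_1 n_2$ permutes $M_1$, $M_2$ and $M_3$ cyclically, and we let $g$ be this element or its inverse.
    We have $N_7(M) \cong H_7(\Bb M^{\ad})$, and $g$ acts on this group as $(-1)^2$ by Proposition~\ref{prop:orth:sign}.
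\end{proof}

\begin{thm} \label{thm:exc:E-eight}
    Suppose that $\ell \neq 3$. Then $\nu(D_4) \ge 8$, and $\nu(E_n) \ge 9$ for $n = 6, 7, 8$.
\end{thm}
\begin{proof}
    By Theorem~\ref{thm:exc:E} it suffices to prove the first claim, i.e.\ that $N_7(M) = 0$.
    For a reductive subgroup $L \supset M$, write $N(L, M)$ for the cofiber of $N(M) \to N(L)$, and $N_q(L,M)$ for its homology.
    Since $\nu(D_5) \ge 9$, the boundary maps $N_8(M_i, M) \to N_7(M)$ are isomorphisms.
    Composing their inverses with the maps induced by $M_i \subset G$, we obtain three sections
    \begin{equation*}
        s_1, s_2, s_3 \colon N_7(M) \to N_8(G, M)
    \end{equation*}
    of the boundary map $N_8(G,M) \to N_7(M)$.

    The complex $Y_K$ is the total cofiber of the square formed by $N(M)$, $N(M_1)$, $N(M_2)$ and $N(G)$.
    Equivalently, it is the cofiber of
    \begin{equation*}
        N(M_1, M) \oplus N(M_2, M) \to N(G, M).
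    \end{equation*}
    Every subdiagram of type $D_4$ or $D_5$ contains $K$.
    So $Y_K$ is $10$-connective by Lemma~\ref{lem:exc:degrees} and Theorem~\ref{thm:cube:main}.
    In particular, the map $(s_1, s_2) \colon N_7(M)^{\oplus 2} \to N_8(G,M)$ is injective, and therefore so is $s_1 - s_2$.

    Let $g$ be as in Lemma~\ref{lem:exc:three-levis}, and let $y \in N_7(M)$.
    By naturality, conjugation by $g$ sends $s_i(y)$ to $s_{i+1}(g y) = s_{i+1}(y)$.
    The differences $s_i(y) - s_{i+1}(y)$ have boundary zero, and thus come from $N_8(G)$.
    Inner automorphisms act trivially on $N_8(G) \subset H_8(BG^\delta)$. It follows that
    \begin{equation*}
        s_1(y) - s_2(y) = s_2(y) - s_3(y) = s_3(y) - s_1(y).
    \end{equation*}
    These three elements add up to zero, so $(s_1 - s_2)(3y) = 0$.
    By injectivity $3y = 0$, and hence $y = 0$.
\end{proof}

\subsection{Consequences}

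\begin{cor} \label{cor:exc:all-types}
    Let $G$ be a reductive group.
    If all simple factors of $G$ have rank at least $3$, then Conjecture~\ref{conj:milnor} holds for $G$ in degrees $q \le 5$.
    If they all have rank at least $5$, then it holds in degrees $q \le 7$, and in degree $8$ for $\ell \neq 3$.
\end{cor}
\begin{proof}
    By Lemma~\ref{lem:fiber:basic} we may assume that $G$ is simple.
    Combine Corollary~\ref{cor:fiber:ABC} with Theorems~\ref{thm:orth:D}, \ref{thm:exc:F}, \ref{thm:exc:E} and~\ref{thm:exc:E-eight}.
\end{proof}

\begin{cor} \label{cor:exc:explicit}
    Let $G$ be simply connected of type $E_6$, $E_7$ or $E_8$. Then
    \begin{equation*}
        H_q(BG^\delta; \F_\ell) \cong H_q(K(\Z,4); \F_\ell)
    \end{equation*}
    for $q \le 7$, and for $q = 8$ if $\ell \neq 3$.
    Moreover, $H_5(BG^\delta; \Z)$ is a rational vector space,
    and $H_6(BG^\delta; \Z)$ is the direct sum of $\Z/2$ and a rational vector space.
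\end{cor}
\begin{proof}
    By \cite{bottsamelson}, the only nonzero homotopy group of $G$ in degrees at most $8$ is $\pi_3(G) = \Z$.
    So $BG \to K(\Z,4)$ is a homology isomorphism in degrees at most $9$, and the first claim follows from Corollary~\ref{cor:exc:all-types}.

    Let $N^\Z$ be the fiber of $C_*(BG^\delta; \Z) \to C_*(BG; \Z)$.
    Its derived reduction modulo every prime is $8$-connective. Hence $H_q(N^\Z)$ is a rational vector space for $q \le 6$.
    The integral homology groups of $K(\Z,4)$ in degrees $5$, $6$ and $7$ are $0$, $\Z/2$ and $0$. We get an exact sequence
    \begin{equation*}
        0 \to H_6(N^\Z) \to H_6(BG^\delta; \Z) \to \Z/2 \to H_5(N^\Z) \to H_5(BG^\delta; \Z) \to 0.
    \end{equation*}
    The map out of $\Z/2$ vanishes because its target is torsion-free,
    and the resulting extension splits because $H_6(N^\Z)$ is divisible.
\end{proof}

\begin{rmk} \label{rmk:exc:limits}
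    For $G_2$, Corollary~\ref{cor:cube:upward} only gives $\nu(G_2) \ge 4$, i.e.\ the conjecture through degree three.
    For $F_4$, the proof of Theorem~\ref{thm:exc:F} shows that degree $6$ would follow from the conjecture for $\Sp_4$ in degree $5$.
    For type $E$, degree $8$ at the prime $3$ would follow from the conjecture for $\SO_8$ in degree $7$ at that prime,
    by Theorem~\ref{thm:exc:E}. We do not prove these two statements.
\end{rmk}

\newpage
\appendix
\section{Background on Cubes} \label{appendix}
Let $\Delta$ be a set with $r$ elements.
A \emph{cube} is a functor from the poset of subsets of $\Delta$ to a stable $\infty$-category.
We also use contravariant cubes, whose initial vertex is $\Delta$.
The following facts are standard; we sketch the proofs to fix the conventions.

\begin{lem} \label{lem:cubes:basic}
    Let $E$ be a cube.
    \begin{enumerate}
        \item We have $\tcof E \cong \Sigma^r \tfib E$.
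              Both vanish if all edges of $E$ in some direction are equivalences.
        \item Suppose that $E(I) = 0$ unless $J \subset I \subset J'$.
              Then $\tcof E \cong \Sigma^{\Delta \setminus J'} \tcof_{J \subset I \subset J'} E(I)$,
              with suspension coordinates indexed by $\Delta \setminus J'$.
        \item The objects $M(I) \coloneqq \tfib_{I' \subset I} E(I')$ form a contravariant cube, and $\tcof M \cong E(\Delta)$.
        \item The fiber of $E(\emptyset) \to E(\Delta)$ has a natural finite filtration with graded pieces
              \begin{equation*}
                  \bigoplus_{|J| = j} \tfib_{\Delta \setminus J \subset S \subset \Delta} E(S), \qquad 1 \le j \le r.
              \end{equation*}
    \end{enumerate}
\end{lem}
\begin{proof}
    Total fibers and cofibers can be computed one direction at a time. This reduces (1), (2) and (3) to the case $r = 1$.
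    There they follow from $\cofib(f) \cong \Sigma \fib(f)$, from the values of the cofibers of $0 \to X$ and $X \to 0$,
    and from the cofiber sequence $\fib(f) \to X \to Y$ of a map $f \colon X \to Y$.

    For (4), let $T_j$ be the limit of the $E(S)$ with $|\Delta \setminus S| \le j$.
    Then $T_0 = E(\Delta)$ and $T_r = E(\emptyset)$.
    The map $T_j \to T_{j-1}$ is a base change of the product of the maps $E(S) \to \lim_{S' \supsetneq S} E(S')$ with $|\Delta \setminus S| = j$.
    Its fiber is therefore the displayed sum.
\end{proof}

\begin{lem} \label{lem:cubes:surjective}
    Let $V$ be a contravariant cube of modules over a ring.
    Suppose that $V(I)$ surjects onto the ordinary limit $\lim_{I' \subsetneq I} V(I')$ for every $I$.
    Then $\tfib V$ is concentrated in degree $0$.
\end{lem}
\begin{proof}
    We claim that the derived limit of $V$ over any downward closed family of subsets is the ordinary limit,
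    and argue by induction on the size of the family.
    Adding one subset $I$ replaces the derived limit by its derived pullback along $V(I) \to \lim_{I' \subsetneq I} V(I')$.
    This map is surjective, so the derived pullback is the ordinary one, which proves the claim.
    Hence $\tfib V$ is the fiber of the surjection $V(\Delta) \to \lim_{I \subsetneq \Delta} V(I)$.
\end{proof}

\newpage
\end{document}
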